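\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\catC}{\mathsf{C}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Len}{\mathsf{Len}}
\newcommand{\CM}{\mathsf{CompMet}}
\newcommand{\CMc}{\mathsf{CompMet}_{\mathsf{cl}}}
\newcommand{\SCH}{\mathsf{MetCH}_{\mathsf{sep}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tens}{\mathbin{\square}}

\title[Closed monoidal structures on metric spaces]{Closed monoidal structures on categories of metric spaces}
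\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sum of metrics makes the category of metric spaces monoidal closed. The other $\ell^p$-products, among them the Euclidean and the Cartesian one, admit function spaces only under a convexity hypothesis.

We show that, for every $p$, the $\ell^p$-product of length spaces extends to a closed monoidal structure on the category of all metric spaces, non-symmetric if $p>1$. Conversely, every closed monoidal structure is an $\ell^p$-product on intervals, and ours is the least one for each $p$. Hence the sum is the only biclosed structure on metric spaces, and the $\ell^p$-products are the only closed structures on length spaces. We also settle a conjecture of Hofmann and Prezado.

On separated metric compact Hausdorff spaces, the new products are exactly the monoidal structures which make all compact metric spaces exponentiable, preserve codirected limits, and preserve embeddings in the first variable.
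\end{abstract}

\maketitle

\section*{Introduction}

A notion of function space is determined by a notion of product, and it is a classical problem to find all products on a given category which admit function spaces. Call an object $X$ \emph{exponentiable} for a monoidal structure $\tens$ if $-\tens X$ has a right adjoint. The structure is \emph{closed} if all objects are exponentiable, and \emph{biclosed} if the functors $X\tens-$ have right adjoints too. Small categories carry exactly two biclosed structures \cite{FLK80}, and reflexive graphs exactly two symmetric closed ones \cite{KK23}. Topological spaces carry one symmetric closed structure \cite{Cin79}, but a proper class of non-symmetric ones \cite{BT80,Gre80}.

For metric spaces, Lawvere \cite{Law73} observed that the sum $\oplus$ of metrics is closed. The spaces exponentiable for the Cartesian product are the totally quasi-convex ones \cite{CH06}. Hofmann and Prezado \cite{HP26} recently obtained the same answer for the $\ell^p$-products $\otimes_p$ with $1<p<\infty$. They consider more generally products given by a monoid operation on distances, and make a conjecture implying that the remaining strict operations have only trivial exponentiable spaces. They also prove that, among the separated metric compact Hausdorff spaces of \cite{Tho09,HR18}, the $\oplus$-exponentiable objects are the compact metric spaces. In these works the product is prescribed by a formula. Here we allow arbitrary monoidal structures.

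Our first result is that there are new ones. For $1\leq p\leq\infty$ we construct a closed monoidal structure $\boxtimes_p$ on all metric spaces such that $A\boxtimes_pX=A\otimes_pX$ whenever $X$ is totally quasi-convex (Theorem~\ref{thm:closed}). For finite $p$ it restricts to a closed structure on compact metric spaces. In particular, the Riemannian product extends to a closed monoidal structure on the category of all compact metric spaces.

Our second result is a converse (Theorem~\ref{thm:rigid}). On any category of metric spaces containing the intervals, a closed monoidal structure is the $\ell^p$-product on intervals for a unique $p$, and it lies between $\boxtimes_p$ and $\oplus$. Therefore Lawvere's structure is the only biclosed one on metric spaces (Corollary~\ref{cor:biclosed}), and the closed structures on length spaces are exactly the $\otimes_p$ (Corollary~\ref{cor:len}). The last step of the argument is Bohnenblust's characterisation of $\ell^p$-norms \cite{Boh40}; the work lies in deriving its hypotheses from the adjunction. A related passage from formulas to norms, for products preserving length spaces, is found in \cite{BFS03}. The same method shows that the conjecture of \cite{HP26}, although false as stated, predicts the right exponentiable spaces (Theorem~\ref{thm:conj}).

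The number $p$ alone need not determine a one-sided closed structure (Example~\ref{ex:curves}), and we do not list all such structures. Among classical compact spaces, the exponents $X$ on which they all agree are the purely $1$-unrectifiable ones (Theorem~\ref{thm:unrect}). We obtain a complete list under two preservation properties shared by all products of \cite{HP26}: for compact metric spaces, and for metric compact Hausdorff spaces, only the $\boxtimes_p$ occur (Theorem~\ref{thm:main}). Along the way we free the main theorem of \cite{HP26} from the choice of a product (Theorem~\ref{thm:intrinsic}).

\section{Preliminaries}

Following \cite{Law73}, a \emph{metric} takes values in $[0,\infty]$ and is only required to satisfy $d(x,x)=0$ and the triangle inequality. Maps which do not increase distances are called \emph{metric}, and they are the morphisms of $\Met$. We put $d^s(x,y)=\max\{d(x,y),d(y,x)\}$; topological notions for a metric space refer to $d^s$. A space is \emph{separated} if $d^s(x,y)=0$ implies $x=y$, and \emph{classical} if it is separated and symmetric with finite distances. We write $\CM$ and $\CMc$ for the full subcategories of compact separated and of compact classical spaces, and $\Len$ for that of symmetric separated length spaces, infinite distances allowed. A space is \emph{totally quasi-convex} if, whenever $d(x,y)=u+v$ and $\varepsilon>0$, some $z$ has $d(x,z)\leq u+\varepsilon$ and $d(z,y)\leq v+\varepsilon$.

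Let $u\otimes_pv=(u^p+v^p)^{1/p}$ and $u\otimes_\infty v=\max\{u,v\}$. Applying $\otimes_p$ to the distances in $A$ and $X$ gives the space $A\otimes_pX$. We write $A\oplus X$ if $p=1$ and $A\times X$ if $p=\infty$. Besides the Euclidean metric, we use on real intervals the metric $\mu(s,t)=\max\{t-s,0\}$.

A \emph{metric compact Hausdorff space} is a compact Hausdorff space with a lower semicontinuous metric. The separated ones form the category $\SCH$, whose morphisms are the continuous metric maps.\footnote{The main theorem of \cite{HP26} should also be read in this category. If $Y$ is $[0,1]$ with the zero metric, then all continuous maps $[0,1]\to Y$ are metric, and they do not form a closed subset of $Y^{[0,1]}$. So $[0,1]$ is not exponentiable among non-separated spaces, by \cite[Proposition~2.9]{HP26}.} Its limits are the topological ones with the supremum metric. We need three known facts.

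\begin{theorem}\label{thm:known}
Let $X$ be in $\SCH$.
\begin{enumerate}[(a)]
\item The metric topology of $X$ is finer than the given one \cite[Remark~1.11]{HP26}. So every metric map from a space in $\CM$ to $X$ is continuous.
\item Every epimorphism with codomain $X$ is surjective \cite{AH25}.
\item $d(x,y)=\sup_h\mu(hx,hy)$, where $h$ ranges over the morphisms $X\to([0,r],\mu)$ with $r<\infty$ \cite{Mat00,AH26}.
\end{enumerate}
\end{theorem}

To treat symmetric and asymmetric spaces together, we make the following convention.

\begin{definition}
A full, isomorphism-closed subcategory $\catC$ of $\Met$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(S)] all its objects are symmetric, and it contains the Euclidean intervals $I_r=[0,r]$ for $0\leq r<\infty$;
\item[(L)] it contains the intervals $I_r=([0,r],\mu)$ for $0\leq r<\infty$.
\end{enumerate}
An \emph{$r$-segment from $x$ to $y$} in $X$ is a metric map $c\colon I_r\to X$ with $d(x,c(0))=d(c(r),y)=0$.
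\end{definition}

Thus $\Met$ and $\CM$ are of type (L), while $\CMc$ and $\Len$ are of type (S). In both cases $\min\{r,d(x,-)\}\colon X\to I_r$ is metric, for $X$ in $\catC$ and $x\in X$.

The opening moves in the study of an arbitrary monoidal structure are standard; compare \cite{FLK80,Cin79}.

\begin{lemma}\label{lem:unit}
Let $\tens$ be a monoidal structure on an admissible category or on $\SCH$, with a non-empty exponentiable object. Then its unit is the one-point space $1$, and there are natural metric maps
\[
A\oplus X\xrightarrow{\ j\ }A\tens X\xrightarrow{\ \pi\ }A\times X
\]
whose composite is the identity function. If $X$ is exponentiable, morphisms out of $A\tens X$ are determined by their values on the image of $j$.
\end{lemma}

\begin{proof}
Endomorphisms of the unit commute, and distinct constant maps do not, so the unit has at most one point. If it were empty, every exponentiable $X\cong\varnothing\tens X$ would be initial. So the unit is $1$.

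Let $j(a,x)$ be the point $a\tens x\colon1\tens1\to A\tens X$, and let $\pi$ be induced by $A\to1$ and $X\to1$. The map $j$ is metric in each variable, hence metric on $A\oplus X$, and $\pi j(a,x)=(a,x)$. If two morphisms agree on the image of $j$, they have the same composite with each $a\tens X$. Their transposes then agree at every $a\in A$.
\end{proof}

We call $\tens$ \emph{concrete} if its unit is $1$ and $j$ is always bijective. We then identify the points of $A\tens X$ with pairs. By naturality, $f\tens g$ is the map $f\times g$, and the associativity and unit constraints are the usual bijections. So, up to isomorphism, a concrete structure on an admissible category is determined by its metrics. We write ${\tens}\leq{\tens'}$ if every distance for $\tens$ is at most the corresponding distance for $\tens'$.

\begin{definition}
A monoidal structure on an admissible category $\catC$ \emph{has function spaces} if it is concrete and, for all $X,Y$ in $\catC$, there is a metric space $[X,Y]$ with underlying set $\Met(X,Y)$ such that currying gives a bijection
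\[
\Met(A\tens X,Y)\cong\Met(A,[X,Y])
\]
for every $A$ in $\catC$. The space $[X,Y]$ need not belong to $\catC$.
\end{definition}

\begin{proposition}\label{prop:concrete}
Every closed monoidal structure on an admissible category has function spaces.
\end{proposition}

\begin{proof}
Let $S$ be the image of $j$ and let $z\in A\tens X$. The metric maps
\[
\min\{1,d(z,-)\}\quad\text{and}\quad\min\Big\{1,\inf_{s\in S}\big(d(z,s)+d(s,-)\big)\Big\}
\]
into $I_1$ agree on $S$, hence at $z$. So $S$ is dense. The function $e=j\pi$ fixes $S$ and at most doubles distances, whence $d^s(z,ez)\leq3d^s(z,s)$ for all $s\in S$. Thus $d^s(z,ez)=0$ for all $z$, and $e$ is metric. As it agrees with the identity on $S$, it is the identity, and $j$ is bijective.

The points of the internal hom correspond to the morphisms $X\cong1\tens X\to Y$. Naturality with respect to the points of $A$ shows that the adjunction bijection is currying.
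\end{proof}

We now isolate the numerical part of our arguments. A family $(\theta_u)_{0\leq u<\infty}$ of functions $X\times X\to[0,\infty]$ is \emph{divisible} if
\[
\theta_{u+v}(x,y)\geq\inf_{z\in X}\big(\theta_u(x,z)+\theta_v(z,y)\big)
\]
for all $u,v,x,y$. A \emph{gauge} is a monotone subadditive function $n$ on $[0,\infty[^2$ with $\max\{u,v\}\leq n(u,v)\leq u+v$. Every gauge is $1$-Lipschitz in each variable.

\begin{lemma}\label{lem:gauge}
Let $n$ be a gauge.
\begin{enumerate}[(a)]
\item As $t\to0$, the functions $n(tu,tv)/t$ converge locally uniformly to a positively homogeneous gauge $\nu\geq n$.
\item Let $\theta$ be a divisible family on a metric space. If $\theta_u(x,y)\geq n(u,v)$ for all $u,x,y$ and all finite $v\leq d(x,y)$, then the same holds with $\nu$ in place of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $h(t)=n(tu,tv)$ satisfies $h(s)\leq\lceil s/t\rceil h(t)$. Hence $h(t)/t$ tends to $\sup_{s>0}h(s)/s$. The rescaled functions are gauges, so they are equicontinuous and their limit is a gauge.

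(b) Let $0<\eta<1$. Uniform convergence on $\{a+b=1\}$ gives $\varepsilon>0$ such that
\begin{equation}\label{eq:gauge}
n(a,b)\geq(1-\eta)\nu(a,b)
\end{equation}
whenever $a+b\leq\varepsilon$. If $a+b>\varepsilon$ and $a\leq\eta\varepsilon$, then $n(a,b)\geq b\geq(1-\eta)(a+b)$. So \eqref{eq:gauge} holds for all $a\leq\eta\varepsilon$ and all $b$.

Suppose $\theta_u(x,y)<c<\infty$, and choose $k$ with $u/k\leq\eta\varepsilon$. By divisibility there are $x=x_0,\dots,x_k=y$ with $\sum_i\theta_{u/k}(x_{i-1},x_i)<c$. The distances $v_i=d(x_{i-1},x_i)$ are then finite, and their sum is at least $v$. Therefore
\[
c>\sum_in(u/k,v_i)\geq(1-\eta)\sum_i\nu(u/k,v_i)\geq(1-\eta)\nu(u,v).\qedhere
\]
\end{proof}

The next lemma is due to Bohnenblust \cite{Boh40}. We recall the proof because we cannot assume commutativity.

\begin{lemma}\label{lem:bohn}
A positively homogeneous associative gauge $n$ equals $\otimes_p$ for some $p\in[1,\infty]$.
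\end{lemma}

\begin{proof}
Put $c_1=1$ and $c_{k+1}=n(c_k,1)$. This sequence is non-decreasing, with $c_{k+l}=n(c_k,c_l)$ and $c_{kl}=c_kc_l$. Comparing powers of $k$ with powers of $2$ gives $c_k=k^\alpha$, where $\alpha=\log_2c_2\in[0,1]$. If $\alpha=0$, then $n(u,u)=u$, and $n=\max$ by monotonicity. Otherwise $n(k^\alpha,l^\alpha)=(k+l)^\alpha$, and $n=\otimes_{1/\alpha}$ by homogeneity and continuity.
\end{proof}

Lastly, we need lengths of discontinuous paths. Let $T$ be a totally ordered set with least element $\bot$ and greatest element $\top$. A \emph{path} in $X$ from $x$ to $y$ is any function $\gamma\colon T\to X$ with $\gamma\bot=x$ and $\gamma\top=y$. Its \emph{length} $\ell(\gamma)$ is the supremum of $\sum_id(\gamma t_{i-1},\gamma t_i)$ over all partitions $\bot=t_0\leq\dots\leq t_k=\top$. These sums increase under refinement, and length is additive when $T$ is cut at a point.

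A \emph{clock} is a monotone map $\tau\colon T\to\R$, and its \emph{duration} is $|\tau|=\tau\top-\tau\bot$. Its \emph{gaps} are the components of $[\tau\bot,\tau\top]\setminus\overline{\tau(T)}$, and $g(\tau)$ is their total length. The clock is \emph{gapless} if $g(\tau)=0$. Given a partition, we write $\tau_i$ for the restriction of $\tau$ to $[t_{i-1},t_i]$. The gaps of the $\tau_i$ are exactly the gaps of $\tau$, each occurring once.

\begin{lemma}\label{lem:gaps}
Let $\tau$ and $\sigma$ be clocks on $T$, with $\tau$ gapless. There are partitions for which $\sum_i\min\{|\tau_i|,g(\sigma_i)\}$ is arbitrarily small.
\end{lemma}

\begin{proof}
For $\delta>0$ choose a partition with all $|\tau_i|\leq\delta$. If $b_1,b_2,\dots$ are the lengths of the gaps of $\sigma$, the sum is at most $\sum_m\min\{\delta,b_m\}$. This tends to $0$ with $\delta$, since $\sum_mb_m<\infty$.
\end{proof}

\section{Main results}

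We begin with the construction. Fix $p\in[1,\infty]$. For a clock $\tau$ and a path $\gamma$ in $X$ with the same domain, let $\ell(\tau,\gamma)$ be the length of the path $(\tau,\gamma)$ in $\R\otimes_pX$.

\begin{definition}
For a metric space $X$ and $0\leq u<\infty$, let
\[
\phi^X_u(x,y)=\inf\ell(\tau,\gamma),
\]
the infimum being taken over all paths $\gamma$ from $x$ to $y$ and all gapless clocks $\tau$ of duration $u$ on the domain of $\gamma$. Put $\phi^X_\infty=\infty$. We write $A\boxtimes_pX$ for the set $A\times X$ with the distance
\[
d\big((a,x),(b,y)\big)=\phi^X_{d(a,b)}(x,y).
\]
\end{definition}

\begin{lemma}\label{lem:phi}
The following hold for finite $u$ and $v$.
\begin{enumerate}[(a)]
\item $u\otimes_pd\leq\phi_u\leq u+d$, and metric maps do not increase $\phi_u$.
\item $\phi_u\leq\phi_v\leq\phi_u+(v-u)$ if $u\leq v$.
\item $\phi_{u+v}(x,y)=\inf_z\big(\phi_u(x,z)+\phi_v(z,y)\big)$.
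\item $\phi_{|\sigma|}(x,y)\leq\ell(\sigma,\gamma)+g(\sigma)$ for every path $\gamma$ from $x$ to $y$ and every clock $\sigma$ on its domain.
\item $\phi$ is the least divisible family $\theta$ with $\theta_u\geq u\otimes_pd$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) comes from the trivial partition. For the upper bound, wait at $x$ for time $u$ and then jump to $y$ with the clock stopped. Metric maps do not increase lengths. Concatenation of paths gives the inequality $\leq$ in (c), and with it the second inequality of (b). The first follows by multiplying clocks by $u/v$ when $v>0$.

For the other half of (c), let $\tau$ be gapless of duration $u+v$. Cut $(\tau,\gamma)$ at a point $t$ with $|\tau t-\tau\bot-u|\leq\varepsilon$. By (b), $\phi_u(x,\gamma t)+\phi_v(\gamma t,y)\leq\ell(\tau,\gamma)+2\varepsilon$.

For (d), let $\tau t$ be the Lebesgue measure of $\overline{\sigma(T)}\cap[\sigma\bot,\sigma t]$. Then $\tau$ is a gapless clock of duration $|\sigma|-g(\sigma)$ whose increments are at most those of $\sigma$. Now apply (b).

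For (e), $\phi$ is such a family by (a) and (c). Let $\theta$ be another, and let $\theta_u(x,y)<c$. Using divisibility, define recursively a path $\gamma$ from $x$ to $y$ on the dyadic rationals of $[0,1]$ so that
\[
\sum_{i=1}^{2^k}\theta_{u/2^k}\Big(\gamma\big(\tfrac{i-1}{2^k}\big),\gamma\big(\tfrac{i}{2^k}\big)\Big)<c
\]
for every $k$. Every partition is refined by one of these, so $\ell(\tau,\gamma)\leq c$ for the clock $\tau t=ut$.
\end{proof}

\begin{example}\label{ex:basic}
By (a), $\boxtimes_1=\oplus$. If $X$ is totally quasi-convex, then the family $u\otimes_pd$ is divisible, as one sees by dividing $d(x,y)$ in the ratio $u:v$. So $A\boxtimes_pX=A\otimes_pX$ by (e).

At the other extreme, suppose that all non-zero distances in $X$ are at least some $c>0$. For every distance $b$ in $X$ and $a\leq\delta$ we have $a+b\leq(1+\delta/c)(a\otimes_pb)$. Using partitions with all $|\tau_i|\leq\delta$ and letting $\delta\to0$, we get $\phi_u=u+d$. So $A\boxtimes_pX=A\oplus X$.

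In particular, for Euclidean metrics, $\{0,1\}\boxtimes_p[0,1]$ has diameter $2^{1/p}$ and $[0,1]\boxtimes_p\{0,1\}$ has diameter $2$.
\end{example}

\begin{theorem}\label{thm:closed}
For every $p\in[1,\infty]$, the product $\boxtimes_p$ is a closed monoidal structure on $\Met$. The function space $[X,Y]_p$ is $\Met(X,Y)$ with the metric
\[
d(f,f')=\min\{u\in[0,\infty]\mid d(fx,f'x')\leq\phi^X_u(x,x')\text{ for all }x,x'\in X\}.
\]
\end{theorem}

\begin{proof}
Letters refer to Lemma~\ref{lem:phi}. By (a)--(c), $A\boxtimes_pX$ is a metric space, functorial in $A$ and $X$, and $1$ is a unit. The displayed minimum exists by (b), and it vanishes for $f=f'$. If $d(f,f')=u$ and $d(f',f'')=v$ are finite, then
\[
d(fx,f''x')\leq\inf_z\big(\phi_u(x,z)+\phi_v(z,x')\big)=\phi_{u+v}(x,x').
\]
So $[X,Y]_p$ is a metric space, and the adjunction is immediate from the definitions.

It remains to prove associativity. Put $Z=X\boxtimes_pY$ and, for points $z=(x,y)$ and $z'=(x',y')$ of $Z$, put
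\[
\theta_u(z,z')=\phi^Y_{\phi^X_u(x,x')}(y,y').
\]
We must show that $\theta_u=\phi^Z_u$ for finite $u$.

We obtain $\theta\geq\phi^Z$ from (e). To check divisibility, we may suppose that $w=\phi^X_{u+v}(x,x')$ is finite. Choose $x''$ such that $w_1=\phi^X_u(x,x'')$ and $w_2=\phi^X_v(x'',x')$ satisfy $w_1+w_2\leq w+\varepsilon$. By (b) and (c) there is $y''$ with
\[
\phi^Y_{w_1}(y,y'')+\phi^Y_{w_2}(y'',y')\leq\phi^Y_w(y,y')+2\varepsilon.
\]
So $\theta$ is divisible.

To check $\theta_u(z,z')\geq u\otimes_pd(z,z')$, put $b=d(x,x')$ and $w=u\otimes_pb$. The cases $w=0$ and $w=\infty$ are trivial. Otherwise let $\eta$ be a path from $y$ to $y'$ with a gapless clock $\tau$ of duration $w$. Each increment $a$ of $\tau$ equals $\frac uwa\otimes_p\frac bwa$. Associativity of $\otimes_p$ and Minkowski's inequality therefore give
\[
\ell(\tau,\eta)\geq u\otimes_p\ell\big(\tfrac bw\tau,\eta\big)\geq u\otimes_p\phi^Y_b(y,y').
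\]
Hence $\theta_u(z,z')\geq\phi^Y_w(y,y')\geq u\otimes_pd(z,z')$.

For the inequality $\theta\leq\phi^Z$, let $\gamma=(\xi,\eta)$ be a path in $Z$ from $z$ to $z'$, with a gapless clock $\tau$ of duration $u$ and $\ell(\tau,\gamma)<\infty$. For $s\leq t$ in its domain, let $\Lambda(s,t)$ be the length of $(\tau,\gamma)$ on $[s,t]$, and let $\Theta(s,t)=\theta_{\tau t-\tau s}(\gamma s,\gamma t)$. Since $\Theta(s,t)$ is a distance in $(\R\boxtimes_pX)\boxtimes_pY$, it satisfies the triangle inequality.

Define a second clock by letting $\sigma t$ be the length of $(\tau,\xi)$ on $[\bot,t]$. It is finite because $d_Z\geq d_X\otimes_pd_Y$. The same bound, with Minkowski's inequality applied to partitions of $[s,t]$, gives
\[
(\sigma t-\sigma s)\otimes_pd(\eta s,\eta t)\leq\Lambda(s,t).
\]
As $\Lambda$ is additive, the length of $(\sigma,\eta)$ on $[s,t]$ is at most $\Lambda(s,t)$. Moreover $\phi^X_{\tau t-\tau s}(\xi s,\xi t)\leq\sigma t-\sigma s$. By (b) and (d),
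\[
\Theta(s,t)\leq\phi^Y_{\sigma t-\sigma s}(\eta s,\eta t)\leq\Lambda(s,t)+g\big(\sigma|_{[s,t]}\big).
\]
On the other hand, (a) and (b) give
\[
\Theta(s,t)\leq d_Z(\gamma s,\gamma t)+(\tau t-\tau s)\leq\Lambda(s,t)+(\tau t-\tau s).
\]
Using the better of these two bounds on each piece of a partition, we find
\[
\theta_u(z,z')\leq\ell(\tau,\gamma)+\sum_i\min\{|\tau_i|,g(\sigma_i)\}.
\]
By Lemma~\ref{lem:gaps}, $\theta_u(z,z')\leq\ell(\tau,\gamma)$.
\end{proof}

Let $\rho(f,f')=\sup_xd(fx,f'x)$ be the supremum metric. Since $\phi_u(x,x)=u$, the metric of $[X,Y]_p$ is at least $\rho$, so it is separated if $Y$ is. Reversing paths shows that $\boxtimes_p$ and $[-,-]_p$ preserve symmetry.

\begin{proposition}\label{prop:compact}
On $\CM$ and on $\CMc$, the product $\boxtimes_p$ is a monoidal structure with function spaces. It is closed if and only if $p<\infty$.
\end{proposition}

\begin{proof}
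The first claim holds because $\otimes_\infty\leq\boxtimes_p\leq\oplus$. Let $p<\infty$ and let $X,Y$ be compact. The finite distances of $X$ are bounded by some $D<\infty$. Since $d(fx,f'x')\leq d(x,x')+\rho(f,f')$, convexity of $t^p$ and Lemma~\ref{lem:phi}(a) give
\[
\rho(f,f')\leq d(f,f')\leq\big((D+\rho(f,f'))^p-D^p\big)^{1/p}.
\]
So $[X,Y]_p$ has the topology of uniform convergence, and it is compact by the Arzel\`a--Ascoli theorem. It is classical if $X$ and $Y$ are.

Let $p=\infty$. An internal hom in the subcategory would map metrically onto $[X,Y]_\infty$, so it suffices to show that $[I_1,I_2]_\infty$ is not compact. Put $f_s(t)=s+t$. For $0\leq s<s'\leq1$, the distance $u=d(f_s,f_{s'})$ satisfies $1+s'-s\leq\phi_u(0,1)=\max\{u,1\}$. Hence $u>1$.
\end{proof}

We turn to the converse. Let $\tens$ be a monoidal structure with function spaces on an admissible category $\catC$. For $X$ in $\catC$ and finite $u,v$, define
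\[
\chi^X_u(x,y)=d_{I_u\tens X}\big((0,x),(u,y)\big),\qquad n(u,v)=\chi^{I_v}_u(0,v).
\]

\begin{lemma}\label{lem:chi}
Let $D$ be the distance from $(a,x)$ to $(b,y)$ in $A\tens X$, and let $u,v$ be finite.
\begin{enumerate}[(a)]
\item If $u\leq d(a,b)$, then $\chi_u(x,y)\leq D$. If $v\leq d(x,y)$, then $n(u,v)\leq\chi_u(x,y)$.
\item If there is a $u$-segment from $a$ to $b$, then $D\leq\chi_u(x,y)$. If there is a $v$-segment from $x$ to $y$, then $\chi_u(x,y)\leq n(u,v)$.
\item $\chi_{u+v}(x,y)=\inf_z\big(\chi_u(x,z)+\chi_v(z,y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\tens$ to the maps $\min\{u,d(a,-)\}$ and $\min\{v,d(x,-)\}$. For (b), apply it to the segments and use ${\tens}\leq\oplus$ at their ends. In particular, the distance from $(s,x)$ to $(s+u,y)$ in $I_r\tens X$ is $\chi_u(x,y)$. This gives the inequality $\leq$ in (c).

For the other inequality, fix $M<\infty$ and consider the metric maps $I_{u+v}\tens X\to I_M$ given by
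\begin{align*}
F_1&=\min\big\{M,d((0,x),-)\big\},\\
F_2&=\min\Big\{M,\inf_z\big(\chi_u(x,z)+d((u,z),-)\big)\Big\}.
\end{align*}
They agree on $\{u\}\times X$, so their transposes $I_{u+v}\to[X,I_M]$ agree at $u$. Use the first transpose on $[0,u]$ and the second on $[u,u+v]$. The resulting map is metric, since $d(s,t)=d(s,u)+d(u,t)$ whenever $u$ lies between $s$ and $t$. It corresponds to a metric map $F$ with $F(0,x)=0$ and $F(u+v,y)=F_2(u+v,y)$. Hence $F_2(u+v,y)\leq\chi_{u+v}(x,y)$, and we let $M\to\infty$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\tens$ be a closed monoidal structure on an admissible category or, more generally, one with function spaces. There is a unique $p\in[1,\infty]$ with $n=\otimes_p$. For this $p$ we have $I_u\tens I_v=I_u\otimes_pI_v$ for all $u,v$, and
\[
\boxtimes_p\leq{\tens}\leq\oplus.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chi}(a) and (b), $n$ is monotone, and in a product of two intervals the distance from $(s,t)$ to $(s+u,t+v)$ is $n(u,v)$. So $n$ is subadditive, and it is a gauge by Lemma~\ref{lem:unit}. Applying Lemma~\ref{lem:gauge}(b) to the divisible family $\chi^{I_v}$ gives $n(u,v)=\chi^{I_v}_u(0,v)\geq\nu(u,v)$. Hence $n=\nu$ is positively homogeneous.

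Let $w=n(u,v)>0$, and define $c\colon I_w\to I_u\tens I_v$ by $c(t)=(tu/w,tv/w)$. For $s\leq t$, homogeneity gives $d(cs,ct)=t-s$. The reverse distance is also $t-s$ in case (S), and it is $0$ in case (L) because ${\tens}\leq\oplus$. So the corners $(0,0)$ and $(u,v)$ are at distance $w$ and are joined by a $w$-segment. This is trivially true for $w=0$ as well.

By Lemma~\ref{lem:chi}(a) and (b), the distance from $(0,0,0)$ to $(u,v,r)$ is therefore $n(n(u,v),r)$ in $(I_u\tens I_v)\tens I_r$, and $n(u,n(v,r))$ in $I_u\tens(I_v\tens I_r)$. So $n$ is associative, and $n=\otimes_p$ by Lemma~\ref{lem:bohn}. The value $n(1,1)=2^{1/p}$ determines $p$.

For every $X$, the family $\chi^X$ is divisible and $\chi^X_u\geq u\otimes_pd$. So $\chi^X\geq\phi^X$ by Lemma~\ref{lem:phi}(e), and $\boxtimes_p\leq{\tens}$ by Lemma~\ref{lem:chi}(a). Finally, any two points $s,t$ of an interval are joined by a $d(s,t)$-segment. So ${\tens}\leq\otimes_p$ on intervals, by Lemma~\ref{lem:chi}(b).
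\end{proof}

We call $p$ the \emph{index} of $\tens$. On $\Met$ every index occurs, and $\boxtimes_p$ is the least closed structure of index $p$.

\begin{corollary}\label{cor:biclosed}
On an admissible category containing the two-point subspaces of $I_1$, every biclosed monoidal structure is isomorphic to $\oplus$. In particular, $\oplus$ is the only biclosed structure, and so the only symmetric closed structure, on each of $\Met$, $\CM$ and $\CMc$.
\end{corollary}

\begin{proof}
Let $p$ be the index. For a two-point subspace $T\subseteq I_1$, Theorem~\ref{thm:rigid} and Example~\ref{ex:basic} give $I_1\tens T=I_1\oplus T$. So addition is a metric map $I_1\tens T\to I_2$. The structure with reversed factors also has function spaces, and a map from $I_1$ into a function space is metric as soon as it is metric on all such $T$. Hence addition is metric on $I_1\tens I_1$. This forces $n(1,1)=2$, so $p=1$ and ${\tens}=\oplus$.
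\end{proof}

\begin{corollary}\label{cor:len}
Up to isomorphism, the closed monoidal structures on $\Len$ are exactly the products $\otimes_p$ with $1\leq p\leq\infty$.
\end{corollary}

\begin{proof}
In a length space there is an $r$-segment from $x$ to $y$ for every finite $r>d(x,y)$. So a closed structure of index $p$ equals $\otimes_p$, by Lemma~\ref{lem:chi}(b) and Theorem~\ref{thm:rigid}.

Conversely, $\otimes_p$ preserves length spaces, as one sees by running two curves at constant speed, and it agrees with $\boxtimes_p$ on them. Passing to the induced length metric is a coreflection from symmetric separated spaces onto $\Len$. Applied to $[X,Y]_p$ it gives an internal hom. (For $p=1$ and complete spaces, this construction is in \cite{Chi24}.)
\end{proof}

We next consider the products of \cite{HP26}. They are given by an ordered commutative monoid operation $\otimes$ on $[0,\infty]$ with unit $0$ which satisfies Mulholland's inequality, that is, which is subadditive. On finite arguments such an operation is a gauge \cite[Lemma~2.1]{HP26}. A space is $\otimes$-exponentiable in $\Met$ if and only if the family $u\otimes d$ is divisible \cite[Theorem~2.4]{HP26}.

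\begin{theorem}\label{thm:conj}
Let $\otimes$ be such an operation, different from every $\otimes_p$ with $1\leq p\leq\infty$. A metric space is $\otimes$-exponentiable if and only if all its distances are $0$ or $\infty$.
\end{theorem}

\begin{proof}
If all distances are $0$ or $\infty$, then $z=x$ witnesses divisibility. Conversely, suppose that an exponentiable space has a distance $0<D<\infty$. The gauge $\nu$ attached to $\otimes$ is a locally uniform limit of associative gauges. So it is associative, and $\nu=\otimes_p$ for some $p$. If $p=\infty$, then $\max\leq\otimes\leq\nu$ gives $\otimes=\otimes_\infty$. Hence $p<\infty$.

By Lemma~\ref{lem:gauge}, $u\otimes D=u\otimes_pD$ for all finite $u$. For $0<t\leq1$, subadditivity and $\otimes\leq\otimes_p$ now give
\[
u\otimes_pD\leq(tu\otimes tD)+(1-t)(u\otimes_pD),
\]
so $tu\otimes tD=tu\otimes_ptD$. Thus the set of all $v$ with $-\otimes v=-\otimes_pv$ contains $[0,D]$ and $\infty$. By associativity it is closed under $\otimes_p$. As $p<\infty$, it is all of $[0,\infty]$, a contradiction.
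\end{proof}

\begin{remark}
The conjecture in \cite[Remark~2.8]{HP26} says that, for $\otimes$ as in the theorem, the equation
\[
r\otimes u_1+(d-r)\otimes u_2=d\otimes(u_1+u_2)
\]
has no solution $r\in[0,d]$ when $d$ and $u_1+u_2$ are positive and finite. For strict operations it would imply Theorem~\ref{thm:conj}, but it is false. The function $G(t)=\max\{t^2,t^3\}$ is convex and geoconvex, so $u\otimes v=G^{-1}(G(u)+G(v))$ satisfies Mulholland's inequality \cite[Example~2.2(c)]{HP26}. This operation agrees with $\otimes_2$ when $u^2+v^2\leq1$, whereas $1\otimes1=2^{1/3}$. So it is not an $\otimes_p$, and yet $r=u_1=u_2=\frac14$, $d=\frac12$ is a solution.
\end{remark}

The two bounds in Theorem~\ref{thm:rigid} coincide on a familiar class of spaces. A classical compact space is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz image of a compact subset of $\R$ of positive measure. We use the following results of Kirchheim \cite{Kir94} on a Lipschitz curve $c$ in a classical metric space. Its speed $\lim_{s\to t}d(cs,ct)/|s-t|$ exists almost everywhere and integrates to its length. Moreover, for each $\lambda>1$, almost all points of positive speed are covered by countably many Borel sets on each of which
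\begin{equation}\label{eq:kirch}
\lambda^{-1}v|s-t|\leq d(cs,ct)\leq\lambda v|s-t|
\end{equation}
for some constant $v>0$. These results apply to a Lipschitz map from a compact $K\subseteq\R$ to $X$: embed $X$ in a Banach space and extend the map affinely across the gaps of $K$.

\begin{theorem}\label{thm:unrect}
For $X$ in $\CMc$ and $1<p<\infty$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is purely $1$-unrectifiable.
\item $-\tens X=-\oplus X$ for every closed monoidal structure $\tens$ on $\CMc$.
\item $-\boxtimes_pX=-\oplus X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Theorem~\ref{thm:rigid}, (ii) follows if $\phi_u=u+d$ for every index in $[1,\infty]$. Let $\gamma\colon T\to X$ be a path of finite length from $x$ to $y$, with a gapless clock $\tau$ of duration $u$. Let $\sigma t$ be the length of $\gamma$ on $[\bot,t]$, and let $K=\overline{\sigma(T)}$. Then $\gamma=c\sigma$ for a $1$-Lipschitz map $c\colon K\to X$. Its extension to $[0,\ell(\gamma)]$ has length at least $\ell(\gamma)$, hence speed $1$ almost everywhere. By (i) and \eqref{eq:kirch}, $K$ is a null set.

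For every partition we therefore have $d(\gamma t_{i-1},\gamma t_i)\leq|\sigma_i|=g(\sigma_i)$. Since $\max\{a,b\}=a+b-\min\{a,b\}$, it follows that
\[
\ell(\tau,\gamma)\geq u+d(x,y)-\sum_i\min\{|\tau_i|,g(\sigma_i)\}.
\]
Lemma~\ref{lem:gaps} now gives $\phi_u=u+d$.

Proposition~\ref{prop:compact} shows that (ii) implies (iii).

Suppose that (i) fails, and let $c\colon K\to X$ be bi-Lipschitz with $K$ of positive measure. Its speed is positive almost everywhere on $K$. Given $\lambda>1$, we may shrink and rescale $K$ so that \eqref{eq:kirch} holds on $K$ with $v=1$. By Lebesgue's density theorem, there are $a<b$ in $K$ such that $T=K\cap[a,b]$ has measure at least $u/\lambda$, where $u=b-a$. Apply Lemma~\ref{lem:phi}(d) to $c|_T$, with the inclusion $T\to\R$ as clock. We get
\[
\phi_u(ca,cb)\leq u\big((1\otimes_p\lambda)+1-\lambda^{-1}\big),
\qquad
u+d(ca,cb)\geq u(1+\lambda^{-1}).
\]
As $2^{1/p}<2$, taking $\lambda$ close to $1$ shows that (iii) fails.
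\end{proof}

The following example imitates the topological construction of \cite{BT80}. It shows that the index is not a complete invariant.

\begin{example}\label{ex:curves}
Fix $1<p<\infty$, work in $\CMc$, and call a metric map $c\colon I_r\to X$ a curve. Give $A\tens X$ the largest metric on $A\times X$ for which all maps $x\mapsto(a,x)$ and all maps $1\times c\colon A\otimes_pI_r\to A\tens X$ are metric. It lies between $\otimes_p$ and $\oplus$. A right adjoint of $-\tens X$ is given by the metric $\sup_cd_{[I_r,Y]_p}(fc,f'c)$ on $\Met(X,Y)$. This lies between $\rho$ and the metric of $[X,Y]_p$, so it is compact.

To check associativity, let $F$ be a function from $A\times X\times Y$ to a metric space. For either bracketing, $F$ can only be metric if each $F(a,-,-)$ is metric on $X\tens Y$, so assume this. By the adjunction $-\otimes_pI_s\dashv[I_s,-]_p$, the function $F$ is metric on $(A\tens X)\tens Y$ exactly when $F(1\times c\times c')$ is metric on $A\otimes_pI_r\otimes_pI_s$ for all curves $c$ in $X$ and $c'$ in $Y$. It is metric on $A\tens(X\tens Y)$ exactly when $F(1\times e)$ is metric on $A\otimes_pI_t$ for all curves $e$ in $X\tens Y$.

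The second condition implies the first, because $I_r\otimes_pI_s$ is geodesic and $c\times c'$ maps it metrically to $X\tens Y$. Conversely, the arc-length functions of the two components of $e$ form a metric map $I_t\to I_r\otimes_pI_s$, by Minkowski's inequality. The curve $e$ is the composite of this map with some $c\times c'$, so the first condition implies the second.

Thus $\tens$ is a closed structure of index $p$. If $X\subseteq\R$ is a Cantor set of positive measure, all its curves are constant and $-\tens X=-\oplus X$. By Theorem~\ref{thm:unrect}, ${\tens}\neq\boxtimes_p$.
\end{example}

Two preservation properties restore uniqueness. We say that $A\tens-$ \emph{preserves decreasing intersections} if it preserves the limit $X=\bigcap_kX_k$ of every decreasing sequence of compact subspaces. For a concrete structure, this means that the metric of $A\tens X$ is the supremum of the restrictions of the metrics of the $A\tens X_k$.

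\begin{proposition}\label{prop:unique}
Let $\tens$ be a monoidal structure with function spaces on $\CM$ or $\CMc$, of index $p$. If every $-\tens X$ preserves isometric embeddings and every $A\tens-$ preserves decreasing intersections, then ${\tens}=\boxtimes_p$.
\end{proposition}

\begin{proof}
Let $D$ be the distance from $(a,x)$ to $(b,y)$ in $A\tens X$, and let $u=d(a,b)$. By Theorem~\ref{thm:rigid} it suffices to show that $D\leq\phi_u(x,y)$, and we may assume $0<u<\infty$.

We first show that $D\leq\chi_u(x,y)$. Let $F=\min\{M,d((a,x),-)\}\colon A\tens X\to I_M$, and put $f=F(a,-)$ and $f'=F(b,-)$. Then $d(f,f')\leq u$ in $[X,I_M]$. In case (S), also $d(f',f)\leq u$.

In case (L) we claim that $d(f',f)=0$. Indeed, $f=\min\{M,d(x,-)\}\leq f'$ pointwise. Let $S=\{0,1\}$ with $d(0,1)=0$ and $d(1,0)=\infty$. Then $S\times X=S\oplus X$, so this space is $S\tens X$. The map given by $f'$ on $\{0\}\times X$ and by $f$ on $\{1\}\times X$ is metric, and transposing it proves the claim.

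In both cases, $0\mapsto f$, $u\mapsto f'$ is a metric map on the subspace $T=\{0,u\}$ of $I_u$. Its transpose is metric on $T\tens X$, which by hypothesis is a subspace of $I_u\tens X$. Hence $\min\{M,D\}=f'(y)-f(x)\leq\chi_u(x,y)$ for all $M$.

It remains to show that $\chi^X\leq\phi^X$. We construct compact spaces $X_\varepsilon\supseteq X$ which decrease to $X$ as $\varepsilon\to0$, and in which any $z,z'\in X$ with $d(z,z')\leq\varepsilon$ are joined by a $d(z,z')$-segment. In case (S), embed $X$ in a Banach space and let $X_\varepsilon$ be the union of the straight segments between such pairs. In case (L), use formal balls: let $X_\varepsilon=X\times[0,\varepsilon]$ with
\[
d\big((z,s),(z',t)\big)=\max\{d(z,z')+t-s,0\},
\]
and identify $X$ with $X\times\{0\}$. This space is separated, and it is compact as a metric image of $X\oplus I_\varepsilon$. The required segment is $t\mapsto(z,t)$.

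For $z,z'\in X$ and $r\leq\delta$ we now have
\[
\chi^{X_\varepsilon}_r(z,z')\leq(1+\delta/\varepsilon)\big(r\otimes_pd(z,z')\big).
\]
If $d(z,z')\leq\varepsilon$, this follows from Lemma~\ref{lem:chi}(b). Otherwise it follows from $\chi_r\leq r+d$. Let $\gamma$ be a path in $X$ from $x$ to $y$ with a gapless clock $\tau$ of duration $u$. Sum the estimate over a partition with all $|\tau_i|\leq\delta$, use Lemma~\ref{lem:chi}(c), and let $\delta\to0$. This gives $\chi^{X_\varepsilon}_u(x,y)\leq\ell(\tau,\gamma)$. Since $I_u\tens-$ preserves decreasing intersections,
\[
\chi^X_u(x,y)=\sup_k\chi^{X_{1/k}}_u(x,y)\leq\phi^X_u(x,y).\qedhere
\]
\end{proof}

We finally pass to metric compact Hausdorff spaces.

\begin{proposition}\label{prop:lift}
With the product topology, $\boxtimes_p$ is a monoidal structure on $\SCH$. It preserves embeddings in the first variable and codirected limits in each variable.
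\end{proposition}

\begin{proof}
For $X$ in $\SCH$, let $\theta_u$ be the lower semicontinuous envelope of $\phi_u$ on $X\times X$. Then $\theta_u\geq u\otimes_pd$. If $\theta_{u+v}(x,y)<c$, there are a net $(x_i,y_i)\to(x,y)$ and points $z_i$ with $\phi_u(x_i,z_i)+\phi_v(z_i,y_i)<c$. A cluster point $z$ of $(z_i)$ satisfies $\theta_u(x,z)+\theta_v(z,y)\leq c$. So $\theta$ is divisible, and $\theta=\phi$ by Lemma~\ref{lem:phi}(e). By Lemma~\ref{lem:phi}(a) and (b),
\[
\phi_{d(a,b)}(x,y)=\sup_{r<\infty}\big(\phi_r(x,y)-\max\{r-d(a,b),0\}\big).
\]
Hence the metric of $A\boxtimes_pX$ is lower semicontinuous. The claims about the first variable hold because $u\mapsto\phi_u(x,y)$ is monotone and continuous on $[0,\infty]$.

Let $X$ be the limit of a codirected diagram $(X_i)$, and write $x_i$ for the components of $x\in X$. Now put $\theta_u(x,y)=\sup_i\phi^{X_i}_u(x_i,y_i)$, so that $u\otimes_pd\leq\theta_u\leq\phi^X_u$. The sets
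\[
Z_i=\{z\in X_i\mid\phi_u(x_i,z)+\phi_v(z,y_i)\leq\theta_{u+v}(x,y)\}
\]
are closed, and the transition maps respect them. They are non-empty by Lemma~\ref{lem:phi}(c), since a lower semicontinuous function on $X_i$ attains its infimum. So their limit contains a point $z$. As the suprema are directed, $\theta_u(x,z)+\theta_v(z,y)\leq\theta_{u+v}(x,y)$. By Lemma~\ref{lem:phi}(e) again, $\theta=\phi^X$.
\end{proof}

The topological arguments in the next proof are adapted from \cite[Proposition~2.9, Lemmas~2.13 and~2.17]{HP26}.

\begin{theorem}\label{thm:intrinsic}
For $X$ in $\SCH$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is a compact metric space, that is, its metric induces its topology.
\item $X$ is $\boxtimes_p$-exponentiable in $\SCH$ for every $p\in[1,\infty]$.
\item $X$ is exponentiable for some monoidal structure on $\SCH$.
\end{enumerate}
In particular, $\SCH$ admits no closed monoidal structure.
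\end{theorem}

\begin{proof}
Assume (i), and let $Y$ be in $\SCH$. Give $[X,Y]_p$ the topology of pointwise convergence. As $d_Y$ is lower semicontinuous, $[X,Y]_p$ is closed in $Y^X$, and each condition $d(f,f')\leq u$ is closed. So $[X,Y]_p$ is in $\SCH$. For a morphism $h\colon Y\to([0,r],\mu)$ we have
\[
|hfx-hf_0x_0|\leq d^s(x,x_0)+|hfx_0-hf_0x_0|.
\]
Such morphisms separate points by Theorem~\ref{thm:known}(c), so they induce the topology of $Y$. Hence evaluation is continuous, and the adjunction of Theorem~\ref{thm:closed} lifts to $\SCH$. This proves (ii), which implies (iii).

Assume (iii), with $X$ non-empty. By Lemma~\ref{lem:unit}, the points of the internal hom $H$ from $X$ to $([0,r],\mu)$ are the morphisms $X\to[0,r]$. Evaluation at $x$ is the morphism $H\cong H\tens1\to H\tens X\to[0,r]$. As $H$ is compact, the set of morphisms $X\to[0,r]$ is closed under pointwise limits.

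The morphisms vanishing at $x_0$ are closed under finite maxima, and their supremum is $\min\{r,d(x_0,-)\}$ by Theorem~\ref{thm:known}(c). Likewise, those with value $r$ at $x_0$ are closed under finite minima and have infimum $\max\{r-d(-,x_0),0\}$. Both functions are therefore continuous. So open balls are open, and (i) follows from Theorem~\ref{thm:known}(a).

For the last claim, note that $[0,1]$ with infinite distance between distinct points fails (i).
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Up to isomorphism:
\begin{enumerate}[(a)]
\item The closed monoidal structures on $\CM$, or on $\CMc$, which preserve embeddings in the first variable and decreasing intersections in the second are exactly the $\boxtimes_p$ with $1\leq p<\infty$.
\item The monoidal structures on $\SCH$ which make all compact metric spaces exponentiable, preserve embeddings in the first variable and preserve codirected limits in each variable are exactly the $\boxtimes_p$ with $1\leq p\leq\infty$.
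\end{enumerate}
\end{theorem}

\begin{proof}
The listed structures have the stated properties, by Propositions~\ref{prop:compact} and~\ref{prop:lift} and Theorem~\ref{thm:intrinsic}. The converse in (a) follows from Propositions~\ref{prop:concrete}, \ref{prop:unique} and~\ref{prop:compact}.

Let $\tens$ be as in (b), and let $A,X$ be in $\CM$. By Lemma~\ref{lem:unit} and Theorem~\ref{thm:known}(a), $j\colon A\oplus X\to A\tens X$ is an injective epimorphism of $\SCH$. So it is a homeomorphism, by Theorem~\ref{thm:known}(b). The metric of $A\tens X$ lies between $\otimes_\infty$ and $\oplus$, and therefore induces this topology. Thus $\tens$ restricts to a concrete structure on $\CM$. By Theorem~\ref{thm:known}(a), the internal homs formed in $\SCH$ provide it with function spaces. Proposition~\ref{prop:unique} yields $p$ such that the function
\[
\pi\colon A\tens X\longrightarrow A\boxtimes_pX
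\]
is an isomorphism for all $A,X$ in $\CM$.

Now let $X$ be any object of $\SCH$. For a finite set $E$ of morphisms from $X$ to intervals $([0,r],\mu)$, let $X_E$ be the image of $X$ in the corresponding finite product. It is a compact metric space. The map $X\to\lim_EX_E$ is isometric, hence injective, by Theorem~\ref{thm:known}(c), and it is surjective by compactness. So $X$ is a codirected limit of compact metric spaces.

Both products preserve these limits in each variable, and $\pi$ is natural. Hence $\pi$ is an isomorphism for all $A$ and $X$. It respects the associativity and unit constraints, by naturality with respect to points.
\end{proof}

\begin{corollary}
A structure as in Theorem~\ref{thm:main} is determined by the distance from $(0,0)$ to $(1,1)$ in the square of the unit interval. This distance can be any number in $]1,2]$ in case (a), and any number in $[1,2]$ in case (b).
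\end{corollary}

\end{document}
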